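\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,cite}
\usepackage[margin=1.0in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\dI}{d_{\Sigma}^{\mathrm{IBC}}}
\newcommand{\dM}{d_{\Sigma}^{\mathrm{MBC}}}
\newcommand{\dT}{d_{\Sigma}^{\mathrm{TIN}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cells}{\langle K\rangle}

\begin{document}
\title{Cellular Networks With Finite Precision CSIT: Rate-Splitting Without Cooperation Achieves a Constant Fraction of the Cooperative GDoF}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how much base station cooperation can add to the sum generalized degrees-of-freedom (GDoF) of a $K$-cell downlink network under finite precision channel state information at the transmitters (CSIT). In the multi-cell simple layered superposition (mc-SLS) regime, cooperation is known to outperform treating inter-cell interference as noise by a factor that can grow as $\log K$. Joudeh and Caire asked whether this gain persists when the non-cooperative network uses its best scheme. We show that it does not. For every network in the regime, with any number of cells and users, rate-splitting with successive decoding and no cooperation achieves an absolute constant fraction of the fully cooperative sum-GDoF. Both sum-GDoF values are determined, up to a constant factor, by the linear programming relaxation of an asymmetric traveling salesman problem. The result extends to a family of regimes indexed by $\gamma\in[0,1]$, which runs from general weak interference ($\gamma=0$) to mc-SLS ($\gamma=1$). The extremal gain of cooperation is bounded independently of the network size for every $\gamma>0$, and is linear in $K$ at $\gamma=0$. The proof shifts the receivers' decoding thresholds at random, which opens gaps between signal layers that a single base station can fill.
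\end{abstract}

\section{Introduction}
The generalized degrees-of-freedom (GDoF) metric \cite{ETW} approximates the capacity of a wireless network while retaining the differences between its link strengths. It is particularly informative when the channel state information at the transmitters (CSIT) has finite precision. The aligned images (AI) bounds of Davoodi and Jafar \cite{DJ16,DJ17} show that zero forcing then loses its GDoF benefit. Cooperating transmitters can still send a common codeword to a group of users, and it is natural to ask how much this is worth. The question bears directly on the long debate over cooperation between base stations \cite{LHA}.

A downlink network of $K$ cells with $L$ users each is an interfering broadcast channel (IBC) when the base stations do not cooperate. It is a multiple-input-single-output broadcast channel (MISO-BC) when they cooperate fully. Chan, Wang and Jafar \cite{CWJ} introduced extremal analysis to compare the two, using power control and treating interference as noise (TIN) as the non-cooperative baseline. Joudeh and Caire \cite{JC} carried their results from $L=1$ to arbitrary $L$. In the multi-cell convex TIN (mc-CTIN) regime, multi-cell TIN (mc-TIN) is optimal for the IBC, and cooperation gains a factor of at most $2-1/K$. The larger mc-SLS regime extends the regime in which simple layered superposition was proved optimal for the $3$-user MISO-BC \cite{DJ19}. There, the extremal gain of cooperation over mc-TIN is of order $\log K$.

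This last comparison mixes two effects, because mc-TIN forgoes both cooperation and the decoding of inter-cell interference. Separating them requires an understanding of the IBC outside the mc-CTIN regime. Its sum-GDoF is known there in special cases, such as two users \cite{ETW} or symmetric networks \cite{DJ17}. For arbitrary networks in the mc-SLS regime, the best published bound on the gain of cooperation that we know of is the $O(\log K)$ bound inherited from mc-TIN. We address two questions raised in the conclusion of \cite{JC}.

\emph{Q1. Source of the Logarithmic Gain:} In the mc-SLS regime, does the MISO-BC retain its logarithmic advantage when the IBC uses an optimal scheme?

\emph{Q2. Gain Beyond the mc-SLS Regime:} How large can the gain of the MISO-BC over the IBC be under general weak inter-cell interference?

\subsection{Overview of Results}
Our main result (Theorem~\ref{thm:main}) determines the sum-GDoF of the IBC and of the MISO-BC within an absolute constant factor throughout the mc-SLS regime. The two have the same order, so the answer to Q1 is negative. A multi-layer Han--Kobayashi scheme \cite{HK}, in which no base station knows the messages of another cell, attains the cooperative sum-GDoF up to a constant. For $L=1$, this is a constant-factor characterization for the asymmetric $K$-user interference channel in the SLS regime.

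The result does not depend on the mc-SLS conditions holding exactly. We relax them by a factor $\gamma$ and show that the extremal gain is at most polynomial in $1/\gamma$, uniformly in $K$ and $L$. With no such condition the gain is of order $K$, which answers Q2 (Theorem~\ref{thm:gain}).

The outer bound follows \cite{JC}, and the new work is in the achievable scheme. We read the outer bound as the length of a traveling salesman tour. The constant integrality ratio of the asymmetric traveling salesman problem \cite{STV,TV} then yields a hierarchy of clusters of cells, whose separations add up to a constant fraction of the bound. We show that single base stations can collect a constant fraction of these separations. One step confines each transmission to a small neighborhood, using the potential graph method introduced for TIN in \cite{Geng}. The other step makes room for new layers by shifting clusters at random. It is inspired by the fact that random Cantor sets have small projections \cite{PS}, although we use no result from that work.

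\subsection{Notation}
We write $\langle n\rangle=\{1,\ldots,n\}$ and $(x)^+=\max\{x,0\}$. For $U\subseteq\mathbb{R}$, $|U|$ is its Lebesgue measure and $x+U$ its translate. A set \emph{separates} $i$ and $j$ if it contains exactly one of them. A family of sets is \emph{laminar} if any two members are disjoint or nested. The notation $\Theta(\cdot)$ denotes upper and lower bounds up to absolute constants.

\section{Problem Setting}
We use the model of \cite{JC}. Cell $i\in\cells$ has a base station BS-$i$ and users UE-$(l,i)$, $l\in\langle L\rangle$, each requesting an independent message. In channel use $t\in\langle T\rangle$, UE-$(l,i)$ receives
\begin{equation}
Y_i^{[l]}(t)=\sum_{k=1}^{K}\sqrt{P^{\alpha_{ik}^{[l]}}}\,G_{ik}^{[l]}(t)X_k(t)+Z_i^{[l]}(t).
\end{equation}
The complex inputs have unit average power, and the noise is standard complex Gaussian. The array $\bm\alpha$ of strengths $\alpha_{ik}^{[l]}\ge0$ is known everywhere and is called the network. The fading coefficients $\bm G$ have magnitudes bounded away from zero and infinity, and satisfy the bounded density assumption of \cite{DJ16,DJ17}. The receivers know $\bm G$, while the transmitters know only its distribution.

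In the IBC, each input depends only on the messages of its own cell. In the MISO-BC, each input may depend on all messages. Their sum-GDoF values, that is, sum-capacities divided by $\log P$ as $P\to\infty$, are denoted by $\dI$ and $\dM$. The largest sum-GDoF achieved by mc-TIN is $\dT$. Clearly $\dT\le\dI\le\dM$.

\section{Regimes of Interest and Useful Definitions}
\subsection{From Weak Interference to mc-SLS}
\begin{definition}\textbf{(Weak Inter-Cell Interference \cite{JC}).}
The regime $\cA^{\mathrm{W}}$ consists of the networks such that, for all $i,k\in\cells$,
\begin{equation}\label{eq:order}
\alpha_{ii}^{[1]}\le\cdots\le\alpha_{ii}^{[L]}
\quad\text{and}\quad
0\le\alpha_{ii}^{[1]}-\alpha_{ik}^{[1]}\le\cdots\le\alpha_{ii}^{[L]}-\alpha_{ik}^{[L]}.
\end{equation}
\end{definition}

\begin{definition}\textbf{($\gamma$-SLS Regime).}
For $\gamma\in[0,1]$, the regime $\cA_\gamma$ consists of the networks in $\cA^{\mathrm{W}}$ such that, for all cells $i\ne j$ and all $l,l'\in\langle L\rangle$,
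\begin{equation}\label{eq:regime}
\alpha_{ii}^{[l]}-\alpha_{ji}^{[l']}\ \ge\ \gamma\max_{k\in\cells}\big(\alpha_{ik}^{[l]}-\alpha_{jk}^{[l']}\big)^+.
\end{equation}
\end{definition}

The maximum in \eqref{eq:regime} is the largest power advantage that any base station can give UE-$(l,i)$ over UE-$(l',j)$. The condition asks the serving base station to provide at least a fraction $\gamma$ of it. At $\gamma=1$ we obtain the mc-SLS regime, so $\cA_1=\cA^{\mathrm{SLS}}$.\footnote{We read the inter-cell condition of \cite[Def.~3]{JC} as applying to every user, which is how it is used in the proofs there.} At $\gamma=0$, the condition only says that a base station's cross links are no stronger than its direct links. A network in $\cA^{\mathrm{W}}$ for which they are strictly weaker lies in $\cA_\gamma$ for some $\gamma>0$.

\subsection{Useful Definitions}
Our scheme serves only the strongest user in each cell. We call UE-$(L,i)$ \emph{user $i$} and write $\alpha_{ik}=\alpha_{ik}^{[L]}$. We also add a fictitious user $0$ with $\alpha_{0k}=0$ for all $k$, and put $\cV=\cells\cup\{0\}$.

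\begin{definition}\textbf{(Distances).}
For $i,j\in\cV$ and $b\in\mathbb{R}^{\cV}$, let
\begin{equation}
\delta_{ij}=\max_{k\in\cells}(\alpha_{ik}-\alpha_{jk})^+,\qquad
\rho_{ij}=\delta_{ij}+\delta_{ji},\qquad
\delta^b_{ij}=\delta_{ij}+b_j-b_i .
\end{equation}
Let $\cF$ be the set of functions $f:\cV\to\mathbb{R}$ with $|f(i)-f(j)|\le\rho_{ij}$ for all $i,j$.
\end{definition}

The directed distance $\delta$ satisfies the triangle inequality, so the round-trip distance $\rho$ is a pseudometric. Replacing $\delta$ by $\delta^b$ does not change the length of any closed walk. In $\cA_\gamma$ we have $\delta_{0i}=0$, $\delta_{i0}=\alpha_{ii}$, and
\begin{equation}\label{eq:own}
\alpha_{cc}-\alpha_{jc}\ge\gamma\,\delta_{cj},\qquad c\in\cells,\ j\in\cV.
\end{equation}

\begin{definition}\textbf{(Tour and LP Values).}
Let $\tau$ be the minimum $\delta$-length of a directed Hamiltonian cycle on $\cV$. Let $\lambda$ be the value of the linear program
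\begin{equation}\label{eq:lp}
\max\ 2\sum_{U}z_U\quad\text{subject to}\quad
\sum_{U\text{ separates }i,j}z_U\le\delta^b_{ij}\quad\text{for all }i\neq j,
\end{equation}
with variables $b\in\mathbb{R}^{\cV}$ and $z_U\ge0$, where $U$ ranges over the nonempty proper subsets of $\cV$.
\end{definition}

Program \eqref{eq:lp} is the dual of the standard (Held--Karp) relaxation of the asymmetric traveling salesman problem, and its value can be computed in polynomial time. Svensson, Tarnawski and V\'egh \cite{STV} proved that $\tau/\lambda$ is bounded. We use the bound of Traub and Vygen \cite{TV}: for all nonnegative costs that satisfy the triangle inequality,
\begin{equation}\label{eq:gap}
\tau\le22\lambda .
\end{equation}
Later improvements, such as \cite{Vy}, would affect only our constants.

\section{Main Results and Insights}
\subsection{Sum-GDoF Within a Constant Factor}
\begin{theorem}\label{thm:main}
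For all $K,L\ge1$, $\gamma\in(0,1]$ and $\bm\alpha\in\cA_\gamma$,
\begin{equation}
2^{-40}\gamma^5\,\lambda\ \le\ \dI\ \le\ \dM\ \le\ \frac{22}{\gamma}\,\lambda .
\end{equation}
The lower bound is achieved by rate-splitting, Gaussian superposition coding and successive decoding, without time-sharing.
\end{theorem}

The upper bound is proved in Section~\ref{sec:outer}, and the lower bound in Sections~\ref{sec:scheme} and~\ref{sec:selection}. In the mc-SLS regime, $\tau$ is the best of the MISO-BC cycle bounds in \cite{JC} that involve all users. That cooperative bound is therefore tight up to a constant even when cooperation is forbidden.

A variant of the hierarchical network in \cite{CWJ} shows how a single base station can stand in for a cooperating group. Take $L=1$, and place $K=4^m$ cells at the leaves of a complete $4$-ary tree of height $m$. Set $\alpha_{ii}=1$, and set $\alpha_{ij}=1-4^{p-m}$ when the lowest common ancestor of $i$ and $j$ has height $p\ge1$. Then $\delta_{ij}=4^{p-m}$, and the network lies in $\cA^{\mathrm{SLS}}$.

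In every subtree of height $p<m$, let one base station send a codeword to its own user, with power of order $P^{4^{p+1-m}-1}$. Outside the subtree, the codeword arrives at or below the noise level. Inside, it arrives with exponent at least $3\cdot4^{p-m}$, while codewords of smaller subtrees arrive with exponent at most $4^{p-m}$. All users of the subtree can thus decode it at a GDoF of $2\cdot4^{p-m}$. Each height contributes $2$ in total, so $\dI\ge2m=\log_2K$. Visiting the leaves in order gives $\tau\le3m+1$, and hence $\dM\le3m+1$ by Section~\ref{sec:outer}.

In this example each group is small compared with its distance from the other cells. In general, a group may be much wider than this distance. The signal of one base station then decays gradually across the group, and lands on levels that some members already use. Most of the proof is devoted to this difficulty.

\subsection{Extremal GDoF Gains of Multi-Cell Cooperation}
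For a regime $\cA$, let $\mu_{K,L}(\cA)$ be the supremum of $\dM/\dI$ over the nonzero networks in $\cA$.

\begin{theorem}\label{thm:gain}
For all $K\ge2$ and $L\ge1$, the following hold.
\begin{enumerate}
\item[(a)] In the mc-SLS regime, $\ 2-\frac1K\le\mu_{K,L}(\cA^{\mathrm{SLS}})\le2^{45}$.
\item[(b)] For $\gamma\in(0,1]$, $\ \frac1{18}\min\{K,\gamma^{-1}\}\le\mu_{K,L}(\cA_\gamma)\le\min\{K,2^{45}\gamma^{-6}\}$.
\item[(c)] Under general weak interference, $\ \frac{K}{18}\le\mu_{K,L}(\cA_0)\le\mu_{K,L}(\cA^{\mathrm{W}})\le K$.
\item[(d)] The supremum of $\dI/\dT$ over $\cA^{\mathrm{SLS}}$ is $\Theta(\log K)$.
\end{enumerate}
\end{theorem}

The proof is given in Section~\ref{sec:gain}. By (a) and (d), the logarithmic growth found in \cite{CWJ,JC} is due to decoding interference, and message sharing adds only a bounded factor. By (b) and (c), the gain of cooperation can grow without bound only if some base stations become arbitrarily poor choices for their own users, in the sense of \eqref{eq:regime}.

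\begin{remark}
The constants are far too large to serve as numerical guidance, and we have not optimized them. Their significance is that they do not depend on $K$, $L$ or $\bm\alpha$. Also, our proof shows that a suitable scheme exists, but does not give a polynomial-time method for finding it.\hfill$\lozenge$
\end{remark}

\section{Outer Bounds}\label{sec:outer}
The argument here is that of \cite[Th.~2]{JC}, with \eqref{eq:regime} in place of the mc-SLS condition. For a UE $u=(l,i)$, write $\alpha_{uk}=\alpha_{ik}^{[l]}$. Let $\bar{\bm Y}_u$ be its output over $T$ channel uses in the deterministic model of \cite{DJ16,DJ17}, whose GDoF region contains that of the Gaussian model.

\begin{lemma}[AI bound {\cite[Lemma 1]{DJ17}}, as stated in {\cite{CWJ,JC}}]\label{lem:ai}
For any two UEs $u,v$ and any collection $\bm W$ of messages,
\[
H(\bar{\bm Y}_u\mid\bm G,\bm W)-H(\bar{\bm Y}_v\mid\bm G,\bm W)\le\max_k(\alpha_{uk}-\alpha_{vk})^+\,T\log P+T\,o(\log P).
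\]
\end{lemma}

List all UEs as $u_1,\ldots,u_n$, and let $\bm W_{>m}$ denote the messages of $u_{m+1},\ldots,u_n$. By Fano's inequality, the rate of $u_m$ satisfies
\[
TR_{u_m}\le H(\bar{\bm Y}_{u_m}\mid\bm G,\bm W_{>m})-H(\bar{\bm Y}_{u_m}\mid\bm G,\bm W_{>m-1})+o(T).
\]
Sum over $m$, and apply Lemma~\ref{lem:ai} to each pair of terms with the same conditioning. The remaining positive term $H(\bar{\bm Y}_{u_n}\mid\bm G)$ is bounded by the size of its alphabet. This gives
\begin{equation}\label{eq:chain}
\dM\le\sum_{m=1}^{n-1}\max_k(\alpha_{u_mk}-\alpha_{u_{m+1}k})^++\max_k\alpha_{u_nk}.
\end{equation}

Now take the cells in an order $i_1,\ldots,i_K$, and list the UEs of each cell from $l=L$ down to $l=1$. By \eqref{eq:order}, the step from $(l,i)$ to $(l-1,i)$ costs $\alpha_{ii}^{[l]}-\alpha_{ii}^{[l-1]}$. The steps inside cell $i$ therefore cost $\alpha_{ii}^{[L]}-\alpha_{ii}^{[1]}$ in total. The term that follows them is at most $\alpha_{ii}^{[1]}$, so
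\begin{equation}\label{eq:trivial}
\dM\le\sum_{i=1}^K\alpha_{ii}^{[L]},\qquad\bm\alpha\in\cA^{\mathrm{W}}.
\end{equation}
If $\bm\alpha\in\cA_\gamma$ with $\gamma>0$ and cell $j$ follows cell $i$, then \eqref{eq:regime} bounds the contribution of cell $i$ by
\[
\alpha_{ii}^{[L]}-\alpha_{ii}^{[1]}+\frac{\alpha_{ii}^{[1]}-\alpha_{ji}^{[L]}}{\gamma}\le\frac{\alpha_{ii}-\alpha_{ji}}{\gamma}\le\frac{\delta_{ij}}{\gamma}.
\]
The last cell contributes $\delta_{i_K0}$, and $\delta_{0i_1}=0$. Minimizing over the order of the cells gives $\dM\le\tau/\gamma$. With \eqref{eq:gap}, this proves the upper bound in Theorem~\ref{thm:main}.

\section{Rate-Splitting Without Cooperation}\label{sec:scheme}
Fix $\gamma\in(0,1]$ and $\bm\alpha\in\cA_\gamma$. Each user $j$ will be assigned a \emph{floor} $a_j\ge0$. It decodes every codeword that it receives above power $P^{a_j}$, and treats the rest as noise. We must choose floors and transmit levels so that the decoded codewords occupy disjoint ranges of levels at every user. We proceed in four steps.
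\begin{itemize}
\item We extract from \eqref{eq:lp} a hierarchy of clusters with total weight of order $\lambda$.
\item We select a constant fraction of this weight, and one base station in each selected cluster.
\item We adjust the floors so that this base station is heard only within a small round-trip distance.
\item We let it transmit on the levels left free by the smaller clusters.
\end{itemize}

\subsection{A Hierarchy of Clusters}
\begin{lemma}\label{lem:tree}
There exist $b\in\mathbb{R}^{\cV}$, a laminar family $\cT$ of nonempty subsets of $\cells$, and weights $y_S>0$ for $S\in\cT$, with the following properties.
\begin{enumerate}
\item[(a)] $\delta^b_{ij}\ge0$ for all $i,j\in\cV$, and $\delta^b_{ij}\ge y_S$ whenever $S\in\cT$ separates $i$ and $j$.
\item[(b)] $y_Q\le y_S/2$ whenever $Q,S\in\cT$ and $Q\subsetneq S$.
\item[(c)] $\sum_{S\in\cT}y_S\ge\lambda/4$.
\end{enumerate}
\end{lemma}

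The proof is in Appendix~\ref{app:tree}. We call the members of $\cT$ \emph{clusters}. By (b), the total weight of a chain of nested clusters is at most twice the weight of its largest member. Together with (a), this gives
\begin{align}
\sum_{S:\ i\in S,\ j\notin S}y_S&\le2\delta^b_{ij}&&\text{for all }i,j\in\cV,\label{eq:exit}\\
\rho_{ij}=\delta^b_{ij}+\delta^b_{ji}&\ge2y_S&&\text{for }i\in S,\ j\notin S.\label{eq:sep}
\end{align}

\subsection{Random Shifts and Selected Clusters}
Put $h_S=\gamma y_S/16$. Let the \emph{shifts} $\zeta_S$, $S\in\cT$, be independent, with $\zeta_S$ uniform on $\{0,h_S\}$. The shift $\zeta_S$ will be added to the floors of all users in $S$. For clusters $Q\subsetneq S$ and users $j\in S$, define
\begin{equation}
\zeta_{Q,S}=\sum_{Q':\ Q\subseteq Q'\subsetneq S}\zeta_{Q'},\qquad
\zeta^S(j)=\sum_{Q':\ j\in Q'\subsetneq S}\zeta_{Q'}.
\end{equation}
Both lie in $[0,h_S]$, by Lemma~\ref{lem:tree}(b).

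Suppose that a subfamily $\cH\subseteq\cT$ has been selected, with a \emph{center} $c_Q\in Q$ for each $Q\in\cH$. For $f\in\cF$ and $Q\in\cH$ with $Q\subsetneq S$, define the random interval
\begin{equation}\label{eq:J}
J^f_{Q,S}=f(c_Q)+\zeta_{Q,S}+[-2y_Q,2y_Q]\ \subseteq\ f(c_Q)+[-y_S,y_S+h_S].
\end{equation}
When $f$ describes the attenuation from the center of $S$, this interval will cover the levels at which that center could collide with the transmission for $Q$. For $S\in\cH$, let $N^f_S$ be the union of the intervals $J^f_{Q,S}$ over those $Q\in\cH$ with $Q\subsetneq S$ and $\rho_{c_Sc_Q}\le3y_S/2$.

\begin{lemma}\label{lem:select}
Let $\epsilon=2^{-30}\gamma^4$. The family $\cH$ and its centers can be chosen, without reference to the values of the shifts, so that
\begin{enumerate}
\item[(a)] $\sum_{S\in\cH}y_S\ge\frac{\epsilon}{7}\sum_{S\in\cT}y_S$;
\item[(b)] $\mathbb{E}\,\big|[h_S,2h_S]\cap N^F_S\big|\le h_S/2$ for every $S\in\cH$ and every fixed $F\in\cF$ with $F(c_S)=0$.
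\end{enumerate}
\end{lemma}

This is the main technical step, and it is proved in Section~\ref{sec:selection}. Part (b) holds for all $F$, which leaves us free to adjust the floors after the centers have been chosen. Fix such a family $\cH$ and its centers.

\subsection{Confining the Interference}
Since $\delta$ is asymmetric, a center may be heard by users at a large round-trip distance. The next lemma corrects this for all centers at once.

\begin{lemma}\label{lem:local}
There exists $g\in\mathbb{R}^{\cV}$ such that $\delta^g_{ij}\ge0$ for all $i,j\in\cV$, and
\[
\delta^g_{c_Sj}\ge y_S/4\qquad\text{whenever }S\in\cH\text{ and }\rho_{c_Sj}\ge y_S .
\]
\end{lemma}
\begin{proof}
Let $w_{ij}=\frac14\max\{y_S:S\in\cH,\ c_S=i,\ y_S\le\rho_{ij}\}$, with $w_{ij}=0$ if there is no such $S$. We need $\delta^g_{ij}\ge w_{ij}$ for all $i\ne j$. By the potential theorem \cite[Th.~8.2]{Sch}, such a $g$ exists if every directed circuit has nonnegative length under $\delta-w$.

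Consider a circuit of $\delta$-length $\ell$. Each of its arcs $(i,j)$ has $\rho_{ij}\le\ell$, by the triangle inequality. Different arcs have different tails, so their nonzero values of $w$ come from different clusters. Each of these clusters meets the circuit and has weight at most $\ell$. Those that contain the whole circuit form a chain, and so have total weight at most $2\ell$. Each of the others is left by some arc of the circuit. By \eqref{eq:exit}, their total weight is at most twice the $\delta^b$-length of the circuit, which is $2\ell$. Hence the sum of $w$ along the circuit is at most $(2\ell+2\ell)/4=\ell$.
\end{proof}

Add constants to $b$ and $g$ so that $b_0=g_0=0$, and define the floors
\begin{equation}
a_j=\frac{\gamma}{2}(b_j+g_j)+\sum_{S\in\cT:\ j\in S}\zeta_S,\qquad j\in\cV.
\end{equation}
By \eqref{eq:exit}, for all values of the shifts,
\begin{equation}\label{eq:floor}
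\gamma\delta_{ij}+a_j-a_i\ \ge\ \frac\gamma2\big(\delta^b_{ij}+\delta^g_{ij}\big)-\frac{\gamma}{8}\delta^b_{ij}\ \ge\ \frac\gamma2\delta^g_{ij}\ \ge\ 0.
\end{equation}
In particular $a_i-a_j\le\delta_{ij}$. Since $a_0=0$ and $\delta_{0j}=0$, this gives $a_j\ge0$.

Define the attenuation from BS-$c$ to user $j$, relative to the floors, as
\begin{equation}
e_c(j)=\alpha_{cc}-\alpha_{jc}+a_j-a_c .
\end{equation}
A signal from BS-$c$ that arrives $x$ above the floor of user $c$ arrives $x-e_c(j)$ above the floor of user $j$. We have $e_c(c)=0$. We also have $e_c\in\cF$, because
\[
e_c(i)-e_c(j)=(\alpha_{jc}-\alpha_{ic})+(a_i-a_j)\le\delta_{ji}+\delta_{ij}.
\]
Finally, \eqref{eq:own}, \eqref{eq:floor} and Lemma~\ref{lem:local} give, for $S\in\cH$ and $j\in\cV$,
\begin{equation}\label{eq:reach}
e_{c_S}(j)\ge0,\qquad\text{and}\qquad e_{c_S}(j)\ge2h_S\quad\text{if }\rho_{c_Sj}\ge y_S .
\end{equation}

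\subsection{Transmit Levels and Successive Decoding}
For $S\in\cH$, let $F_S$ be the function $e_{c_S}$ evaluated with all shifts set to zero. It is a deterministic member of $\cF$ with $F_S(c_S)=0$. The shifts of $S$ and of larger clusters cancel inside $S$, so
\begin{equation}\label{eq:frame}
e_{c_S}(j)+\zeta^S(c_S)=F_S(j)+\zeta^S(j),\qquad j\in S.
\end{equation}
The set of levels assigned to cluster $S$ is
\begin{equation}\label{eq:Gamma}
\Gamma_S=\big([h_S,2h_S]\setminus N_S^{F_S}\big)-\zeta^S(c_S)\ \subseteq\ [0,2h_S].
\end{equation}
By Lemma~\ref{lem:select}(b), $\mathbb{E}|\Gamma_S|\ge h_S/2$. Using Lemmas~\ref{lem:select}(a) and~\ref{lem:tree}(c), we can therefore fix values of the shifts for which
\begin{equation}\label{eq:total}
\sum_{S\in\cH}|\Gamma_S|\ \ge\ \frac{\gamma}{32}\cdot\frac{\epsilon}{7}\cdot\frac{\lambda}{4}\ \ge\ 2^{-40}\gamma^5\lambda .
\end{equation}
From now on the scheme is deterministic.

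\begin{lemma}\label{lem:disjoint}
For every user $j$, the sets $(\Gamma_S-e_{c_S}(j))\cap(0,\infty)$, $S\in\cH$, are pairwise disjoint.
\end{lemma}
\begin{proof}
Suppose that $v>0$ lies in the sets of two different clusters $S$ and $Q$. Then $e_{c_S}(j)<2h_S$ and $e_{c_Q}(j)<2h_Q$. By \eqref{eq:reach}, $\rho_{c_Sj}<y_S$ and $\rho_{c_Qj}<y_Q$, and so $j\in S\cap Q$ by \eqref{eq:sep}. The two clusters are thus nested, say $Q\subsetneq S$. It follows that $\rho_{c_Sc_Q}<3y_S/2$, so $J^{F_S}_{Q,S}\subseteq N_S^{F_S}$. Moreover $v\le2h_Q$, since $e_{c_Q}(j)\ge0$.

Let $x=v+e_{c_S}(j)\in\Gamma_S$. Apply \eqref{eq:frame} to the user $c_Q$, and note that $\zeta^S(c_Q)=\zeta_{Q,S}+\zeta^Q(c_Q)$. We obtain
\[
x+\zeta^S(c_S)=F_S(c_Q)+\zeta_{Q,S}+\Big[e_{c_S}(j)-e_{c_S}(c_Q)+v+\zeta^Q(c_Q)\Big].
\]
Since $e_{c_S}\in\cF$, the bracket has absolute value at most $y_Q+3h_Q\le2y_Q$. Hence $x+\zeta^S(c_S)\in J^{F_S}_{Q,S}$, contradicting \eqref{eq:Gamma}.
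\end{proof}

We can now describe the code. Fix $S\in\cH$ and write $c=c_S$. Up to finitely many points, $\Gamma_S$ is a finite disjoint union of open intervals $(x^-,x^+)$ that contain none of the numbers $e_c(j)$, $j\in\cells$. For each such interval, BS-$c$ encodes a separate part of the message of user $c$, with GDoF $x^+-x^-$, using an independent Gaussian codebook. It sends the codeword with power
\[
P^{\,a_c+x^+-\alpha_{cc}}/n=P^{\,x^+-e_c(0)}/n,
\]
where $n$ is the total number of codewords in the network and does not depend on $P$. Since $0\notin S$, \eqref{eq:sep} and \eqref{eq:reach} give $e_c(0)\ge2h_S\ge x^+$. The power constraints are therefore met. Each base station uses only a message of its own cell.

User $j$ receives this codeword with power of order $P^{\,a_j+x^+-e_c(j)}$. If $x^+\le e_c(j)$, the codeword is at or below the floor and is treated as noise. Otherwise $x^-\ge e_c(j)$, and we assign it the \emph{band}
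\[
(v^-,v^+)=\big(x^--e_c(j),\ x^+-e_c(j)\big)\subseteq(0,\infty).
\]
By Lemma~\ref{lem:disjoint}, the bands at user $j$ are disjoint. The user decodes and subtracts their codewords from the highest band to the lowest. When it reaches the band $(v^-,v^+)$, the desired codeword has power of order $P^{a_j+v^+}$. All other remaining signals, including the noise, have total power $O(P^{a_j+v^-})$. Decoding therefore succeeds at a GDoF of $v^+-v^-=x^+-x^-$.

As $e_c(c)=0$, user $c$ decodes every part of its own message. The sum-GDoF achieved is $\sum_{S\in\cH}|\Gamma_S|$. By \eqref{eq:total}, this proves the lower bound in Theorem~\ref{thm:main}, subject to Lemma~\ref{lem:select}.

\section{Selecting the Clusters: Proof of Lemma~\ref{lem:select}}\label{sec:selection}
We process the clusters from the smallest to the largest, and track a potential that measures how densely the intervals \eqref{eq:J} can cover the line. If the shift of a cluster lowers the potential appreciably, we skip the cluster. If it does not, we show that the cluster has a center with room to transmit. Selected clusters raise the potential by a bounded multiple of their weight, so not too much weight can be skipped.

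\subsection{The Potential}
All random sets below take finitely many values, each a finite union of bounded intervals. For such a set $U$, define
\[
q_U(x)=\Pr(x\in U),\qquad\phi(p)=p+\frac{p^2}{2},\qquad\Phi(U)=\int_{\mathbb{R}}\phi(q_U(x))\,dx .
\]
On $[0,1]$, $\phi$ is increasing and $p\le\phi(p)\le3p/2$. A direct calculation gives
\[
\phi(p)+\phi(p')-\phi(p+p'-pp')=pp'\big(p+p'-pp'/2\big)\ge0 .
\]
Therefore
\begin{equation}\label{eq:union}
\Phi(U\cup U')\le\Phi(U)+\Phi(U')\qquad\text{for independent }U,U'.
\end{equation}
If $\zeta$ is uniform on $\{0,h\}$ and independent of $U$, then $q_{U+\zeta}(x)=\frac12(q_U(x)+q_U(x-h))$. Expanding the square gives
\begin{equation}\label{eq:shift}
\Phi(U+\zeta)=\Phi(U)-\frac18\int_{\mathbb{R}}\big(q_U(x)-q_U(x-h)\big)^2dx .
\end{equation}

\subsection{The Selection Rule and Part (a)}
Suppose that all clusters strictly inside $S$ have been processed. Define
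\[
U^f_S=\bigcup_{Q\in\cH:\ Q\subsetneq S}J^f_{Q,S},\qquad\Psi_S=\sup_{f\in\cF}\Phi(U^f_S).
\]
The supremum is finite, since the total length of the intervals does not depend on $f$. We \emph{select} $S$ if there is an $f\in\cF$ with
\begin{equation}\label{eq:rule}
\Phi(U^f_S+\zeta_S)>\Psi_S-\epsilon y_S .
\end{equation}
In that case we fix one such $f$, and take the center $c_S$ to be a minimizer of $f$ over $S$. Otherwise we \emph{skip} $S$. This rule involves only the distribution of the shifts.

For every $f\in\cF$, define
\[
\widehat U^f_S=\begin{cases}
\zeta_S+\big(U^f_S\cup[f(c_S)-2y_S,\ f(c_S)+2y_S]\big),&S\text{ selected},\\
\zeta_S+U^f_S,&S\text{ skipped},
\end{cases}
\]
and let $\widehat\Psi_S=\sup_{f\in\cF}\Phi(\widehat U^f_S)$. If $S$ is skipped, the rule gives $\widehat\Psi_S\le\Psi_S-\epsilon y_S$. If $S$ is selected, \eqref{eq:union} and \eqref{eq:shift} give $\widehat\Psi_S\le\Psi_S+6y_S$, because a fixed interval of length $4y_S$ has $\Phi=6y_S$.

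Call the maximal clusters strictly inside $S$ its children. The set $U_S^f$ is the union of the sets $\widehat U_Q^f$ over the children $Q$. These sets depend on disjoint collections of shifts, so they are independent. By \eqref{eq:union}, $\Psi_S$ is at most the sum of $\widehat\Psi_Q$ over the children. Adding these inequalities over all clusters, we find
\[
0\le\sum_{S\text{ maximal in }\cT}\widehat\Psi_S\le6\sum_{S\in\cH}y_S-\epsilon\sum_{S\in\cT\setminus\cH}y_S .
\]
Since $\epsilon\le1$, this proves part (a).

\subsection{Room at the Center and Part (b)}
Fix $S\in\cH$, and write $c=c_S$, $y=y_S$ and $h=h_S$. Let $f$ be the function fixed in \eqref{eq:rule}, and let $q$ be the coverage probability of $U^f_S$. Adding a constant to $f$ only translates this set, so we may assume $f(c)=0$. Then $f\ge0$ on $S$, and \eqref{eq:J} shows that $q(x)=0$ for $x<-y$. From \eqref{eq:shift}, \eqref{eq:rule} and $\Phi(U_S^f)\le\Psi_S$, we obtain
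\begin{equation}\label{eq:two}
\Phi(U^f_S)>\Psi_S-\epsilon y,\qquad\int_{\mathbb{R}}\big(q(x)-q(x-h)\big)^2dx<8\epsilon y .
\end{equation}

\emph{The coverage is small near its left end.} Put $X=4y+h$, so that $X+y\le6y$. For any $s\in[-y,X]$, the Cauchy--Schwarz inequality and \eqref{eq:two} give
\[
\int_{s-h}^{s}q(x)\,dx=\int_{-y}^{s}\big(q(x)-q(x-h)\big)\,dx\le\sqrt{6y\cdot8\epsilon y}\le7\sqrt\epsilon\,y .
\]
The interval $[-y,X]$ is covered by at most $(5y+2h)/h\le96/\gamma$ such windows. Hence
\begin{equation}\label{eq:left}
\int_{-\infty}^{X}q(x)\,dx\le\frac{672\sqrt\epsilon}{\gamma}\,y .
\end{equation}

\emph{Any other function can be inserted there.} Let $F\in\cF$ satisfy $F(c)=0$, and put
\[
A=\{i\in\cV:\rho_{ci}\le3y/2\},\qquad B=\{j\in\cV:f(j)\ge3y\}.
\]
On $A$ we have $f\le3y/2$ and $|F|\le3y/2$. In particular, $A$ and $B$ are disjoint. Define $f'=F+3y$ on $A$ and $f'=f$ on $B$. For $i\in A$ and $j\in B$, we have $3y/2\le f'(i)\le9y/2$ and
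\[
\rho_{ij}\ge f(j)-f(i)\ge f(j)-3y/2\ge3y/2 .
\]
It follows that
\[
f'(j)-f'(i)\le f(j)-3y/2\le\rho_{ij},\qquad f'(i)-f'(j)\le3y/2\le\rho_{ij}.
\]
Thus $f'$ is $1$-Lipschitz on $A\cup B$ with respect to $\rho$. It extends to a member of $\cF$ by McShane's formula \cite{McS}, $f'(j)=\min_{i\in A\cup B}(f'(i)+\rho_{ij})$.

We bound $\Phi(U_S^{f'})$ from below on two disjoint parts of the line. First, every cluster that contributes to $N^F_S$ has its center in $A$, so $U_S^{f'}\supseteq3y+N_S^F$. We use this on the window $3y+[h,2h]$, which lies to the left of $X$. Second, if $x>X$ belongs to $J^f_{Q,S}$, then \eqref{eq:J} gives $f(c_Q)>3y$. In that case $c_Q\in B$ and $J^{f'}_{Q,S}=J^f_{Q,S}$. The set $U_S^{f'}$ therefore covers each $x>X$ with probability at least $q(x)$. Consequently,
\begin{align*}
\Psi_S\ge\Phi(U_S^{f'})
&\ge\mathbb{E}\,\big|[h,2h]\cap N_S^F\big|+\int_X^\infty\phi(q(x))\,dx\\
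&\ge\mathbb{E}\,\big|[h,2h]\cap N_S^F\big|+\Phi(U_S^f)-\frac32\int_{-\infty}^Xq(x)\,dx .
\end{align*}
Combine this with \eqref{eq:two} and \eqref{eq:left}, and recall that $\sqrt\epsilon=2^{-15}\gamma^2$. We conclude that
\[
\mathbb{E}\,\big|[h,2h]\cap N_S^F\big|\le\epsilon y+\frac{1008\sqrt\epsilon}{\gamma}\,y\le1009\cdot2^{-15}\gamma y\le\frac{\gamma y}{32}=\frac h2 .
\]
This proves part (b), and completes the proofs of Lemma~\ref{lem:select} and Theorem~\ref{thm:main}.

\section{Extremal Gains of Multi-Cell Cooperation}\label{sec:gain}
We now prove Theorem~\ref{thm:gain}.

\subsection{Upper Bounds}
For $\gamma>0$, Theorem~\ref{thm:main} gives $\dM\le22\cdot2^{40}\gamma^{-6}\dI\le2^{45}\gamma^{-6}\dI$. Serving a single user gives $\dI\ge\max_i\alpha_{ii}^{[L]}$, so \eqref{eq:trivial} yields $\dM\le K\dI$ throughout $\cA^{\mathrm{W}}$. These are the upper bounds in (a)--(c).

By \cite[Th.~4]{JC}, the supremum of $\dM/\dT$ over $\cA^{\mathrm{SLS}}$ is $\Theta(\log K)$. Since $2^{-45}\dM\le\dI\le\dM$ in this regime, both directions of (d) follow.

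\subsection{Lower Bounds}
In the mc-CTIN regime, which is contained in $\cA^{\mathrm{SLS}}$, we have $\dI=\dT$, and the supremum of $\dM/\dT$ is $2-1/K$ \cite[Th.~1 and 4]{JC}. This gives the lower bound in (a).

The lower bound in (b) is trivial for $\gamma>1/2$, so let $0\le\gamma\le1/2$. Put $n=\lfloor K/2\rfloor$, and divide the cells into the groups $\{1,\ldots,n\}$ and $\{n+1,\ldots,K\}$. Give all users of a cell the same strengths. Direct links have strength $1$, and cross links within a group have strength $1-\gamma$. For each $i\le n$, the links from BS-$(n+i)$ to the users of cell $i$ also have strength $1-\gamma$. All other strengths are zero. The left side of \eqref{eq:regime} is then at least $\gamma$, and the maximum on the right is at most $1$. The network therefore lies in $\cA_\gamma$.

With cooperation, let BS-$(n+i)$ serve one user of cell $i$ for each $i\le n$, and keep the other base stations silent. These links do not interfere, so $\dM\ge n(1-\gamma)\ge K/6$.

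Without cooperation, the signals sent by one group are independent of the messages of the other. Revealing them to the users of the other group cannot reduce its rates, and leaves that group as an isolated network. By \eqref{eq:chain}, with the users listed cell by cell, an isolated group of $m$ cells has sum-GDoF at most $1+(m-1)\gamma$. Hence
\[
\dI\le2+K\gamma\le3\max\{1,K\gamma\},\qquad\frac{\dM}{\dI}\ge\frac{K}{18\max\{1,K\gamma\}} .
\]
This proves the lower bounds in (b) and (c).

\section{Conclusion}
Under finite precision CSIT, full base station cooperation improves the sum-GDoF of a network in the mc-SLS regime by at most an absolute constant factor. The logarithmic gain over mc-TIN is recovered, up to this factor, by base stations that coordinate their power levels but share no messages. The same holds in every regime $\cA_\gamma$ with $\gamma>0$, whereas general weak interference allows a gain of order $K$.

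Several questions remain. Our bounds on the extremal gain in the mc-SLS regime are very far apart, and we expect the true value to be much closer to the lower one. The right power of $1/\gamma$ lies between $1$ and $6$. Finally, our scheme chooses which users to serve, so it does not settle the question in \cite{JC} about the symmetric GDoF. Cooperation may still offer an unbounded gain when every user must be served equally.

\appendix
\section{Proof of Lemma~\ref{lem:tree}}\label{app:tree}
Let $(b,z)$ be an optimal solution of \eqref{eq:lp}. Let $\sigma_{ij}$ be the sum of $z_U$ over the sets $U$ that separate $i$ and $j$. Then $\sigma$ is symmetric and $0\le\sigma_{ij}\le\delta^b_{ij}$. Every set $U$ separates the ends of some edge in any spanning tree on $\cV$. A minimum spanning tree for $\sigma$ therefore has weight at least $\sum_Uz_U=\lambda/2$.

For $r>0$, join $i$ and $j$ when $\sigma_{ij}<r$. Let $\mathcal{P}(r)$ be the collection of connected components of this graph that do not contain $0$, and let $\kappa(r)$ be their number. By Kruskal's algorithm, a minimum spanning tree has exactly $\kappa(r)$ edges of weight at least $r$. Since $\kappa$ is nonincreasing,
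\begin{equation}\label{eq:mst}
\frac\lambda2\le\int_0^\infty\kappa(r)\,dr\le\sum_{m\in\mathbb{Z}}2^m\kappa(2^m).
\end{equation}

Let $\cT=\bigcup_{m\in\mathbb{Z}}\mathcal{P}(2^m)$. Components only merge as $r$ increases, so $\cT$ is laminar. For $S\in\cT$, let $y_S$ be the largest $2^m$ such that $S\in\mathcal{P}(2^m)$. It exists because the graph is connected for large $r$.

If $S$ separates $i$ and $j$, then $\delta^b_{ij}\ge\sigma_{ij}\ge y_S$, which proves (a). If $Q\subsetneq S$, then $y_Q<y_S$, and both are powers of two, which proves (b). Each $S$ contributes at most $y_S+y_S/2+\cdots=2y_S$ to the last sum in \eqref{eq:mst}, which proves (c).

\end{document}
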